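\documentclass{amsproc}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\cV}{\mathcal V}
\newcommand{\sL}{\mathsf L}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GrAut}{GrAut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tails}{tails}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Sklyanin Quadrics and Anticommuting Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

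\begin{abstract}
In this paper, we give a short proof of the theorem of Mori, Ueyama and Wu which lists the singular central Sklyanin quadrics and states that the smooth ones are standard. We show that, for all but four members of the pencil, the Clifford deformation contains four anticommuting elements with nonzero scalar squares, and is therefore a $4\times4$ matrix algebra. This gives smoothness and standardness together. We also obtain a direct proof of their criterion for a Zhang twist to be standard.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero.

A noncommutative quadric is a quotient $A=S/(f)$ of a $4$-dimensional quantum polynomial algebra by a normal element of degree $2$ (see e.g.\ \cite{HY, MUnkp, MUW, SV}). A smooth irreducible one has two distinguished maximal Cohen-Macaulay modules, which play the role of the spinor bundles. It is called standard if the shifted syzygy interchanges them, as happens in the commutative case. This notion comes from \cite{MUqps}, where it was also found that a smooth quadric can fail to be standard.

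The basic examples come from the pencil of central elements of degree $2$ in a $4$-dimensional Sklyanin algebra. Smith and Van den Bergh \cite{SV} used line modules to show that the pencil has four singular members, and Smith \cite{Sm2} has recently described these members over $\mathbb C$ by theta functions. Mori, Ueyama and Wu \cite[Theorem 1.3]{MUW} identified them for all non-degenerate parameters and proved that the remaining members are standard. Their proof determines the possible even Clifford algebras of an irreducible quadric, and reduces the problem to the equation $\Phi^2=fE_2$ for a $2\times 2$ matrix $\Phi$ of linear forms. This equation is solved case by case when no coefficient of $f$ vanishes. The other members are handled by an explicit matrix factorization, and irreducibility by a further computation.

Our purpose is to prove the same theorem without solving any matrix equation or constructing any factorization. We use the $16$-dimensional Clifford deformation $D$ of He and Ye \cite{HY}, which has four generators $y_0,\dots,y_3$ with scalar squares. In the Sklyanin case, its other relations say that the commutator of two generators is a nonzero multiple of the anticommutator of the other two. It follows at once that each $[y_s,y_t]$ commutes or anticommutes with every generator, and that its square is a scalar. These scalars vanish at only four points of the pencil. Away from those points, a generator and its three commutators generate an ordinary Clifford algebra, so $D\cong M_4(k)$. At those points, a commutator generates a nilpotent ideal.

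The paper is arranged as follows. Section 2 contains the definitions and the general results that we quote. In Section 3, we describe the two distinguished modules by matrices and show that $D\cong M_4(k)$ implies standardness.

In Section 4, which is not needed for the main theorem, we observe that the same description gives the twisting criterion \cite[Theorems 1.1 and 1.2]{MUW}. Here $\sL_X$ and $\sL_Y$ are two families of lines in $\PP^3$, which are the two rulings when $A$ is commutative.

\begin{theorem}[Theorem \ref{thm.twist}]
Let $A=S/(f)$ be a standard smooth irreducible noncommutative quadric, and let $\sigma\in\GrAut S$ fix $f$. The Zhang twist $A^\sigma$ is standard exactly when $\sigma^*(\sL_Y)\subset\sL_Y$, and non-standard exactly when $\sigma^*(\sL_Y)\subset\sL_X$.
\end{theorem}

In Section 5, we carry out the commutator calculation and prove the main theorem. The central elements $\Omega_1,\Omega_2$ and the automorphisms $\delta_1,\delta_2,\delta_3$ are written out there.

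\begin{theorem}[Proposition \ref{prop.irr} and Theorem \ref{thm.main}]
Let $S$ be a non-degenerate $4$-dimensional Sklyanin algebra and $0\neq f\in k\Omega_1+k\Omega_2$. Then $f$ is irreducible, and the following hold.
\begin{enumerate}
\item $S/(f)$ is singular if and only if $f$ is proportional to one of $\Omega_1$, $\delta_1(\Omega_1)$, $\delta_2(\Omega_1)$, $\delta_3(\Omega_1)$, if and only if $S/(f)\cong S/(\Omega_1)$.
\item Whenever $S/(f)$ is smooth, it is standard.
\end{enumerate}
\end{theorem}

No result of \cite{MUW} is used in the proofs. The passage between matrix factorizations and Clifford modules goes back to Buchweitz, Eisenbud and Herzog \cite{BEH}; for noncommutative versions see \cite{Go, HY, MUnkp, SV}. Quadrics whose Clifford deformation is simple were singled out in \cite{HMY}. The relations \eqref{eq.D} below already appear in \cite[Section 5]{MUW}, as equations for $2\times2$ matrices. Our contribution is Lemma \ref{lem.comm} and the proof built on it.

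\section{Preliminaries}

\subsection{Terminology and Notation}

We write $[a,b]=ab-ba$ and $\{a,b\}=ab+ba$, and $E_n$ is the identity matrix. Modules over a connected graded algebra are finitely generated graded right modules. The shift is given by $M(1)_i=M_{i+1}$, and $\Omega M$ is the kernel of a minimal free cover of $M$.

Throughout, $S$ is a \emph{$4$-dimensional quantum polynomial algebra}, that is, a noetherian connected graded AS-regular algebra of global dimension $4$ with Hilbert series $(1-t)^{-4}$. As in \cite{MUW}, we also take $S$ to be Auslander-regular and Cohen-Macaulay. Such an algebra is a domain \cite[Theorem 3.9]{ATV}, so it has a division ring of fractions $K$. It is Koszul \cite[Theorem 5.11]{Sm1}, so its quadratic dual $S^!$ has Hilbert series $(1+t)^4$.

For a nonzero normal element $f\in S_2$, we call $A=S/(f)$ a \emph{noncommutative quadric}. Let $\nu\in\GrAut S$ be defined by $af=f\nu(a)$; note that $\nu(f)=f$. We call $f$ and $A$ \emph{irreducible} if $f$ is not a product of two elements of $S_1$. We call $A$ \emph{smooth} if $\tails A$, the category of graded modules modulo finite-dimensional ones, has finite global dimension, and \emph{singular} otherwise.

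An $A$-module $M$ is \emph{maximal Cohen-Macaulay} if $\Ext^i_A(M,A)=0$ for $i\geq1$. The Rees lemma \cite[Proposition 3.4]{Le} gives isomorphisms of vector spaces $\Ext^i_A(M,A)\cong\Ext^{i+1}_S(M,S)$. As $S$ has finite global dimension, the condition is therefore equivalent to $\pd_SM\leq1$. Let $\MM$ be the set of isomorphism classes of indecomposable maximal Cohen-Macaulay modules $M$ with $M=M_0A$ and $\dim_kM_0=2$.

\begin{definition}[\cite{MUqps, MUW}]
A smooth irreducible noncommutative quadric is \emph{standard} if $\MM$ has two elements and $M\mapsto\Omega M(1)$ interchanges them. It is \emph{non-standard} if $\MM$ has two elements and this operation fixes both.
\end{definition}

\subsection{Clifford Deformations}

Suppose that $f$ is central, and let $x_0,\dots,x_3$ be a basis of $S_1$. The \emph{Clifford deformation} $D$ of $A=S/(f)$ has generators $y_0,\dots,y_3$. Its relations are obtained by comparing coefficients, in any basis of $S_2$, in
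\begin{equation}\label{eq.univ}
\Bigl(\sum_{s=0}^3y_s\otimes x_s\Bigr)^2=1\otimes f .
\end{equation}
Their quadratic parts are the relations of $S^!$, and $D$ is the algebra $E(\theta_f)$ of \cite{HY} for $E=S^!$. It is $\ZZ_2$-graded, with each $y_s$ odd. By construction, $y_s\mapsto Y_s\in M_n(k)$ defines a representation of $D$ if and only if $(\sum Y_sx_s)^2=fE_n$.

We use two general facts. The first is the Poincar\'e--Birkhoff--Witt theorem for Koszul algebras. The second, stated for the even part of $D$, is also found in \cite[Theorem 5.5]{MUnkp} and originates in \cite{SV}.

\begin{theorem}[{\cite[Proposition 2.2 and Theorem 6.3]{HY}}]\label{thm.HY}
Let $A=S/(f)$ be a noncommutative quadric with $f$ central.
\begin{enumerate}
\item For the filtration by word length, the natural map $S^!\to\gr D$ is an isomorphism. In particular, $\dim_kD=16$.
\item $A$ is smooth if and only if $D$ is semisimple.
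\end{enumerate}
\end{theorem}

In \cite{HY}, semisimplicity is meant in the $\ZZ_2$-graded sense. This makes no difference, since the radical of $D$ is stable under $y_s\mapsto-y_s$ and hence graded.

\section{Matrix Factorizations and Standardness}

In this section, $A=S/(f)$ is an irreducible noncommutative quadric.

\begin{definition}
A matrix $\Phi\in M_2(S_1)$ is a \emph{factor} of $f$ if $\Phi\Phi^\vee=fE_2$ for some $\Phi^\vee\in M_2(S_1)$. We write $\Phi\sim P\Phi Q$ for $P,Q\in\GL_2(k)$.
\end{definition}

A factor is invertible over $K$, so its \emph{partner} $\Phi^\vee=\Phi^{-1}f$ is unique. The partner is again a factor, because $\Phi^\vee\nu(\Phi)=fE_2$. The next lemma is a special case of Eisenbud's correspondence \cite{Ei}, in the noncommutative form of \cite{CCKM, MUnmf}. We include the proof.

\begin{lemma}\label{lem.mf}
The assignment $\Phi\mapsto\Coker(\Phi:S(-1)^2\to S^2)$ is a bijection from the equivalence classes of factors of $f$ to $\MM$. Moreover, $\Omega(\Coker\Phi)(1)\cong\Coker\Phi^\vee$.
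\end{lemma}

\begin{proof}
Let $\Phi$ be a factor and $X=\Coker\Phi$. Since $fS^2=\Phi\Phi^\vee S^2$, $X$ is an $A$-module. Since $\Phi$ is injective, $X$ is maximal Cohen-Macaulay, and
\[
\Omega X=\Phi S^2/\Phi\Phi^\vee S^2\cong(\Coker\Phi^\vee)(-1).
\]
By the uniqueness of minimal resolutions over $S$, two factors have isomorphic cokernels exactly when they are equivalent. For the same reason, if $X$ were decomposable, then $\Phi$ would be equivalent to a diagonal matrix, and $f$ would be reducible. Thus $X\in\MM$.

Conversely, let $M\in\MM$. As $\pd_SM\leq 1$ and $Mf=0$, its minimal resolution has the form
\[
0\to S(-d_1)\oplus S(-d_2)\xrightarrow{\ \Phi\ }S^2\to M\to0,\qquad d_1,d_2\geq1,
\]
and $\Phi\Psi=fE_2$ for a matrix $\Psi$ whose $i$-th row has degree $2-d_i$. As before, $\Psi\nu(\Phi)=fE_2$. If $d_i\geq2$, then the $i$-th row $c$ of $\Psi$ is a nonzero row of scalars, and $c\Phi$ has entries in $kf$. Then $c$ induces a surjection $M\to A$. This splits, contrary to $M\in\MM$. Hence $d_1=d_2=1$, and $\Phi$ is a factor.
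\end{proof}

\begin{proposition}\label{prop.M4}
If $f$ is central and $D\cong M_4(k)$, then $A$ is smooth and standard.
\end{proposition}

\begin{proof}
Smoothness holds by Theorem \ref{thm.HY}(2). Since $f$ is central, a factor $\Phi$ with partner $\Psi$ is the same thing as a matrix of linear forms
\[
\Xi=\begin{pmatrix}0&\Phi\\ \Psi&0\end{pmatrix}\quad\text{with}\quad\Xi^2=fE_4 .
\]
By \eqref{eq.univ}, equivalence classes of factors thus correspond to isomorphism classes of $\ZZ_2$-graded left $D$-modules whose two components have dimension $2$. Passing to the partner exchanges the components.

Up to isomorphism, $D$ has a single $4$-dimensional module $W$, and $D=\End_kW$. A grading of $W$ is an operator $\epsilon$ with $\epsilon^2=1$ and $\epsilon y_s\epsilon^{-1}=-y_s$ for all $s$. By the Skolem--Noether theorem, the involution $y_s\mapsto-y_s$ is conjugation by an element which is unique up to a scalar and has scalar square. Hence there are exactly two gradings, $\epsilon$ and $-\epsilon$, and they differ by exchanging the components. They are not isomorphic, because $\End_DW=k$. Their components have equal dimensions, because the matrix of $\sum y_s\otimes x_s$ on $W$ is block antidiagonal and invertible over $K$. By Lemma \ref{lem.mf}, $A$ is standard.
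\end{proof}

\section{Standardness under Zhang Twists}

In this section, $A=S/(f)$ is a standard smooth irreducible noncommutative quadric, and $\sigma\in\GrAut S$ fixes $f$. The \emph{Zhang twist} $S^\sigma$ is the space $S$ with the product $a*b=a\sigma^i(b)$ for $a\in S_i$. In $S^\sigma$ the element $f$ is again normal and irreducible, and $A^\sigma=S^\sigma/(f)$. Twisting preserves our hypotheses on $S$ and the category $\tails A$ \cite[Section 5 and Theorem 1.4]{Zh}. So $A^\sigma$ is a smooth irreducible noncommutative quadric.

Let $\Phi$ be a factor and $0\neq p\in k^2$ a row. The two entries $u,v$ of $p\Phi$ are linearly independent, since $p\Phi\Phi^\vee=fp$ and $f$ is irreducible. They define a line $\cV(u,v)\subset\PP(S_1^*)=\PP^3$. The set $\sL(\Phi)$ of all these lines depends only on the class of $\Phi$. We put $\sigma^*\cV(u,v)=\cV(\sigma^{-1}(u),\sigma^{-1}(v))$.

\begin{lemma}\label{lem.lines}
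If $\sL(\Phi)$ and $\sL(\Phi')$ have a line in common, then $\Phi\sim\Phi'$.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ and $\Phi'$ have the same first row $(u,v)$. Let $(a,b)^T$ be the second column of $\Phi^\vee$, so that $ua+vb=0$ and $b\neq0$. Left multiplication by $v$ gives a nonzero map $(S/bS)(-1)\to S/uS$. Both modules are $3$-critical \cite[Corollary 1.11]{LS}: nonzero submodules have GK-dimension $3$ and proper quotients have smaller GK-dimension. So the map is injective, and therefore $(a,b)^T$ spans the space of columns of linear forms killed by $(u,v)$. Since $(u,v)\Phi^\vee=(f,0)=(u,v)\Phi'^\vee$, it follows that $\Phi'^\vee=\Phi^\vee Q$ for some $Q\in\GL_2(k)$. Hence $\Phi'=Q^{-1}\Phi$.
\end{proof}

Write $\MM=\{X,Y\}$ with $X=\Coker\Phi$ and $Y=\Coker\Phi^\vee$. Following \cite{MUW}, set $\sL_X=\sL(\Phi^\vee)$ and $\sL_Y=\sL(\Phi)$.

\begin{theorem}\label{thm.twist}
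$A^\sigma$ is standard if and only if $\sigma^*(\sL_Y)\subset\sL_Y$. It is non-standard if and only if $\sigma^*(\sL_Y)\subset\sL_X$.
\end{theorem}

\begin{proof}
For matrices of linear forms we have $\Phi*\Psi=\Phi\,\sigma(\Psi)$. So $f$ has the same factors over $S^\sigma$ as over $S$, and the partner of $\Phi$ over $S^\sigma$ is $\sigma^{-1}(\Phi^\vee)$. Now $\sigma^{-1}$ permutes the two classes of factors, and $\sigma^*(\sL_Y)=\sL(\sigma^{-1}(\Phi))$. If it fixes them, then $A^\sigma$ is standard by Lemma \ref{lem.mf}, and $\sigma^*(\sL_Y)=\sL_Y$. If it interchanges them, then $A^\sigma$ is non-standard, and $\sigma^*(\sL_Y)=\sL_X$. By Lemma \ref{lem.lines}, $\sL_X$ and $\sL_Y$ are disjoint, so both equivalences follow.
\end{proof}

\begin{corollary}
Let $A=k[x,y,z,w]/(xw-yz)$ and $\sigma\in\GrAut A$. Then $A^\sigma$ is standard if $\sigma^*$ preserves the rulings of $\cV(xw-yz)$, and non-standard if it switches them.
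\end{corollary}

\begin{proof}
Here $D$ is the ordinary Clifford algebra $M_4(k)$, so $A$ is standard by Proposition \ref{prop.M4}. For $\Phi=\left(\begin{smallmatrix}x&y\\ z&w\end{smallmatrix}\right)$, the partner is the adjugate matrix, and $\sL_X,\sL_Y$ are the two rulings. Lift $\sigma$ to the polynomial ring and rescale it so that it fixes $xw-yz$. This changes neither $\sigma^*$ nor the relations of $A^\sigma$, so Theorem \ref{thm.twist} applies.
\end{proof}

\section{Sklyanin Quadrics}

In this section, $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$, and $r,s,t$ lie in $\{0,1,2,3\}$. Fix $\alpha_1,\alpha_2,\alpha_3\in k\setminus\{0,\pm1\}$ with $\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3=0$. The \emph{Sklyanin algebra} $S$ has generators $x_0,\dots,x_3$ and relations
\begin{equation}\label{eq.S}
[x_0,x_i]=\alpha_i\{x_j,x_l\},\qquad \{x_0,x_i\}=[x_j,x_l].
\end{equation}
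It satisfies the hypotheses of Section 2 (\cite{SS} and \cite[Corollary 1.9]{LS}), and the elements
\[
\Omega_1=x_0^2-x_1^2-x_2^2-x_3^2,\qquad
\Omega_2=(1+\alpha_3)x_1^2+(1+\alpha_1\alpha_3)x_2^2+(1-\alpha_1)x_3^2
\]
are central \cite[Corollary 3.9]{SS}. Choose $a_i\in k$ with $a_i^2=\alpha_i$. The substitution
\[
\delta_i:\ (x_0,x_i,x_j,x_l)\mapsto\bigl(a_ja_lx_i,\ -\sqrt{-1}\,x_0,\ -\sqrt{-1}\,a_jx_l,\ -a_lx_j\bigr)
\]
permutes the relations \eqref{eq.S} up to nonzero scalars, so $\delta_i\in\GrAut S$ \cite[Proposition 2.1]{CS}. Put
\[
\Theta_0=\Omega_1,\qquad
\Theta_i=\delta_i(\Omega_1)=x_0^2+\alpha_j\alpha_lx_i^2-\alpha_lx_j^2+\alpha_jx_l^2 .
\]
These four elements lie in $k\Omega_1+k\Omega_2$. Indeed, $\Theta_2-\Theta_0=\Omega_2$, and the relation among the parameters gives $(1-\alpha_i)(\Theta_i-\Theta_0)=(1+\alpha_j)(\Theta_j-\Theta_0)$.

From now on, let $0\neq f=\sum\beta_sx_s^2\in k\Omega_1+k\Omega_2$. Define $q_{st}=q_{ts}$ for $s\neq t$ by
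\[
q_{0i}=\beta_0\beta_i+\beta_j\beta_l,\qquad q_{jl}=\alpha_i^2\beta_0\beta_i+\beta_j\beta_l .
\]

\begin{lemma}\label{lem.q}
No two of $\Theta_0,\dots,\Theta_3$ are proportional, and $q_{st}=0$ if and only if $f$ is proportional to $\Theta_s$ or $\Theta_t$.
\end{lemma}

\begin{proof}
For $\Theta_0,\Theta_i,\Theta_j,\Theta_l$ we have $\beta_0=1$, and $(\beta_i,\beta_j,\beta_l)$ is respectively
\[
(-1,-1,-1),\quad(\alpha_j\alpha_l,-\alpha_l,\alpha_j),\quad(\alpha_l,\alpha_i\alpha_l,-\alpha_i),\quad(-\alpha_j,\alpha_i,\alpha_i\alpha_j).
\]
The ratio $\beta_j\beta_l/(\beta_0\beta_i)$ is $-1$ in the first two cases and $-\alpha_i^2\neq-1$ in the last two. Hence $q_{st}$ vanishes at $\Theta_r$ exactly when $r\in\{s,t\}$. In particular, the $\Theta_r$ are pairwise non-proportional. A nonzero quadratic form on a plane vanishes on at most two lines, so $q_{st}$ has no other zeros.
\end{proof}

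We next write down the Clifford deformation $D$ of $S/(f)$. The left-hand side of \eqref{eq.univ} equals
\[
\sum_sy_s^2\otimes x_s^2+\frac12\sum_{s<t}\bigl(\{y_s,y_t\}\otimes\{x_s,x_t\}+[y_s,y_t]\otimes[x_s,x_t]\bigr).
\]
By \eqref{eq.S}, the ten elements $x_s^2$, $\{x_j,x_l\}$, $[x_j,x_l]$ form a basis of $S_2$, and the relations of $D$ are
\begin{equation}\label{eq.D}
y_s^2=\beta_s,\qquad \{y_j,y_l\}=-\alpha_i[y_0,y_i],\qquad \{y_0,y_i\}=-[y_j,y_l].
\end{equation}
The following lemma is the heart of the proof.

\begin{lemma}\label{lem.comm}
For $s\neq t$, let $c_{st}=[y_s,y_t]\in D$.
\begin{enumerate}
\item $c_{st}$ anticommutes with $y_s,y_t$ and commutes with the other two generators.
\item $c_{st}$ and $c_{sr}$ anticommute if $r,s,t$ are distinct.
\item $c_{0i}^2=4q_{0i}/(\alpha_i^2-1)$ and $c_{jl}^2=4q_{jl}/(\alpha_i^2-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b$ be elements of an algebra whose squares are scalars. Then $[a,b]$ anticommutes with $a$ and $b$, while $\{a,b\}$ commutes with both. Also $\{a,b\}^2-[a,b]^2=4a^2b^2$.

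(1) By \eqref{eq.D}, $c_{st}$ is both the commutator of $y_s,y_t$ and a multiple of the anticommutator of the other two generators.

(2) By (1), $c_{st}$ anticommutes with $y_sy_r$ and with $y_ry_s$.

(3) Apply the identity above to $y_0,y_i$ and to $y_j,y_l$. By \eqref{eq.D}, we obtain
\[
c_{jl}^2-c_{0i}^2=4\beta_0\beta_i,\qquad \alpha_i^2c_{0i}^2-c_{jl}^2=4\beta_j\beta_l .
\]
Solving these two linear equations gives the formulas.
\end{proof}

\begin{proposition}\label{prop.irr}
The element $f$ is irreducible.
\end{proposition}

\begin{proof}
Suppose that $f=uv$ with $u,v\in S_1$. Then $uvu=fu=uf$, so $vu=f$ and $\left(\begin{smallmatrix}0&u\\ v&0\end{smallmatrix}\right)^2=fE_2$. This gives a representation $D\to M_2(k)$ in which each $y_s$ is antidiagonal, so each $c_{st}$ is diagonal. Choose distinct $r,s,t$ such that $f$ is proportional to none of $\Theta_r,\Theta_s,\Theta_t$. By Lemmas \ref{lem.q} and \ref{lem.comm}, $c_{st}$ and $c_{sr}$ are anticommuting units. But invertible diagonal matrices cannot anticommute.
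\end{proof}

\begin{theorem}\label{thm.main}
Let $S$ be the Sklyanin algebra \eqref{eq.S} and $0\neq f\in k\Omega_1+k\Omega_2$.
\begin{enumerate}
\item These three statements are equivalent:
\begin{enumerate}
\item $S/(f)$ is singular;
\item $f$ is proportional to one of $\Omega_1$, $\delta_1(\Omega_1)$, $\delta_2(\Omega_1)$, $\delta_3(\Omega_1)$;
\item $S/(f)\cong S/(\Omega_1)$ as graded algebras.
\end{enumerate}
\item Whenever $S/(f)$ is smooth, it is standard.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that (b) fails, and choose $s$ with $\beta_s\neq0$. By Lemmas \ref{lem.q} and \ref{lem.comm}, the four elements
\[
y_s,\qquad c_{st}\quad(t\neq s)
\]
anticommute pairwise and have nonzero scalar squares. They therefore define a homomorphism to $D$ from the Clifford algebra of a non-degenerate quadratic form in four variables, which is $M_4(k)$. Since $M_4(k)$ is simple and $\dim_kD=16$, it is an isomorphism. By Propositions \ref{prop.irr} and \ref{prop.M4}, $S/(f)$ is smooth and standard. In particular, (a) implies (b).

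Since each $\delta_i$ is a graded automorphism of $S$, (b) implies (c).

To see that (c) implies (a), let $f=\Omega_1$. Then $q_{01}=0$, so Lemma \ref{lem.comm} gives $c_{01}^2=0$ and $c_{01}D=Dc_{01}$. The commutator $[y_0,y_1]$ is not a linear combination of the quadratic parts of \eqref{eq.D}, so $c_{01}\neq0$ by Theorem \ref{thm.HY}(1). Thus $c_{01}D$ is a nonzero ideal with square zero, and $S/(\Omega_1)$ is singular by Theorem \ref{thm.HY}(2). This proves (1).

Finally, if $S/(f)$ is smooth, then (b) fails by (1), and $S/(f)$ is standard by the first paragraph.
\end{proof}

\end{document}
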